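# Spectral limits for large Fisher and canonical correlation matrices with infinite variance and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting spectral distributions of large Fisher matrices and of sample canonical correlations when the entries have infinite variance. We first prove an invariance principle: for entries in stable domains of attraction, the diagonal statistics of an inverse Gram matrix have limits governed only by the tail indices. It yields explicit limit laws for both models, with no symmetry assumption and with possibly different indices in the two samples. For arbitrary entry distributions, we then give a necessary and sufficient condition for Wachter's law. As applications, we show that Pillai's trace test with Gaussian critical values has asymptotic size 1/2 under infinite variance, and that Roy's largest root has an explicit Fréchet limit.

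*MSC2020:* Primary 60B20; secondary 62H20, 60F05.
*Keywords:* Fisher matrix, canonical correlation, Wachter law, stable law, leverage score.

## 1. Introduction

Tests for the equality of two covariance matrices use the eigenvalues of a Fisher matrix $\mathbf F=\mathbf S_1\mathbf S_2^{-1}$. Tests for the independence of two vectors use the sample canonical correlations. When the dimensions are proportional to the sample sizes, both spectra are described by the laws of Wachter [19], and departures from these laws are read as signal [8]. It is therefore important to know for which noise distributions the laws hold, and what replaces them otherwise.

For Fisher matrices, the Gaussian limit [17, 19] was extended to other entries in [3, 22]. For canonical correlations, Yang and Pan [20] proved Wachter's law under finite second moments. All these works assume finite variance.

With infinite variance, the limit is known for one-sample matrices. Wigner and covariance matrices were treated in [4, 5], following [9], and correlation matrices in [10, 11]. These results do not determine the two-sample limits, because heavy-tailed matrices are in general not asymptotically free, and because the statistics involve inverses. The closest work on inverses is that of Li, Pan and Zhou [13]. For symmetric entries, they show that the leverage scores are asymptotically constant if and only if the entries are in the domain of attraction of the normal law (DAN). To our knowledge, the limit of the leverage scores and both spectral limits have remained unknown for infinite-variance laws outside that domain.

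In this paper we find (a) these three limits for all stable domains of attraction, (b) the exact domain of validity of Wachter's law among all entry distributions, and (c) the resulting null distributions of Pillai's and Roy's statistics. For laws outside all stable domains, we decide whether Wachter's law holds but do not identify another limit.

We use the cavity method for heavy tails [4, 5, 9]. Its equations involve stable variables, and we show that they remain valid at the origin of the spectrum, where they can be solved for our two models. Part (b) rests on a Lindeberg replacement of rows and on a moment identity for randomly permuted projections.

Section 2 presents the invariance principle. Section 3 derives the spectral limits and states the criterion. Section 4 gives the applications, and Section 5 contains the remaining proofs.

## 2. Invariance principle for heavy-tailed Gram matrices

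### 2.1. Models and assumptions

All limits are taken as $n\to\infty$. Convergence of an empirical distribution means weak convergence in probability, and $\Rightarrow$ denotes convergence in law.

**Assumption 1.** The matrices $X$ and $Y$ are independent. Their entries are i.i.d. copies of fixed nondegenerate real variables $\xi_1$ and $\xi_2$, respectively. If $\xi_k$ has finite variance, it is centered.

Shifting the entries, or subtracting sample means, is a rank-one change. It does not affect limiting spectral distributions.

**Assumption 2.** One of the following holds.

- *Model F.* $X$ is $p\times n_1$ and $Y$ is $p\times n_2$, with $n=n_1+n_2$, $p/n_1\to c_1\in(0,\infty)$ and $p/n_2\to c_2\in(0,1)$. We write $\rho_k=\lim n_k/n$.
- *Model C.* $X$ is $p_1\times n$ and $Y$ is $p_2\times n$, with $p_k/n\to\gamma_k\in(0,1)$.

**Assumption 3.** For $k=1,2$, there are $\beta_k\in(0,1]$ and $\sigma_k(n)\to\infty$ such that
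$$n\big(1-\mathrm E e^{-\theta\xi_k^2/\sigma_k(n)}\big)\to\theta^{\beta_k},\qquad\theta\ge0. \tag{2.1}$$

By Karamata's Tauberian theorem [6, Corollary 8.1.7], this has the following meaning.

- For $\beta<1$, the tail $\mathrm P(|\xi|>x)$ is regularly varying with index $-2\beta$. Then $n\mathrm P(\xi^2>\sigma(n))\to1/\Gamma(1-\beta)$.
- For $\beta=1$, the function $\mathrm E[\xi^2;|\xi|\le x]$ is slowly varying, that is, $\xi\in$ DAN.

In both cases $\sigma$ is regularly varying with index $1/\beta$. For unit variance one may take $\sigma(n)=n$.

A vector with $n$ independent coordinates, whose atoms have mass at most $q<1$, lies in a given $d$-dimensional subspace with probability at most $q^{n-d}$ [15]. Hence the Gram matrices inverted below are invertible except with exponentially small probability. We ignore this exceptional event.

Let $\zeta=\zeta_\beta$ be positive stable, with $\mathrm Ee^{-\theta\zeta}=e^{-\theta^\beta}$. For $\beta=1$ this means $\zeta=1$. Its negative moments are $\mathrm E\zeta^{-t}=\Gamma(1+t/\beta)/\Gamma(1+t)$. If $a>0$ and $V\ge0$ is independent of $\zeta$, then
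$$\mathrm E\frac{a\zeta}{a\zeta+V}=\beta a^\beta\int_0^\infty t^{\beta-1}\mathrm Ee^{-t(a\zeta+V)}dt=\Gamma(1+\beta)\,a^\beta\,\mathrm E(a\zeta+V)^{-\beta}. \tag{2.2}$$
The first equality uses $\mathrm E[a\zeta e^{-ta\zeta}]=\beta a^\beta t^{\beta-1}e^{-(at)^\beta}$. Define
$$\varphi_\beta(x)=\mathrm E\frac{x\zeta}{1+x\zeta}=1-\int_0^\infty e^{-t-(xt)^\beta}dt,\qquad R_\beta(y)=\varphi_\beta^{-1}(y)\Big(\frac{\Gamma(1+\beta)}y\Big)^{1/\beta}.$$
The function $\varphi_\beta$ is an increasing bijection from $(0,\infty)$ to $(0,1)$. By (2.2), $R_\beta(\varphi_\beta(x))^{-\beta}=\mathrm E(1+x\zeta)^{-\beta}$. Thus $R_\beta$ increases from $1$ to $\infty$ on $(0,1)$.

### 2.2. Invariance principle theorem

The following block model covers both problems. Fix $m,r\ge1$. For $s\le m$, let $Z^{(s)}$ be a $p_s\times n$ matrix, with $p_s/n\to\gamma_s\in(0,1)$. Divide the columns into groups $J_1,\dots,J_r$, with $|J_k|/n\to\rho_k>0$.

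All entries are independent. Those of $Z^{(s)}$ with column in $J_k$ are copies of $\xi_{sk}/\sqrt{\sigma_{sk}(n)}$, where $\xi_{sk}$ is as in Assumptions 1 and 3, with index $\beta_{sk}$.

Let $Z_j$ be the $(\sum_sp_s)\times m$ block-diagonal matrix formed from the $j$th columns of $Z^{(1)},\dots,Z^{(m)}$. For fixed positive definite $m\times m$ matrices $W_1,\dots,W_r$, put
$$M=\sum_k\sum_{j\in J_k}Z_jW_kZ_j^\top,\qquad G=M^{-1},\qquad K_j=W_k-W_kZ_j^\top GZ_jW_k\quad(j\in J_k).$$

**Theorem 2.1 (Invariance principle).** Every subsequence has a further subsequence along which the following holds for some constants $a_{sk},b_{sk}\in(0,\infty)$. Let $\zeta_{sk}$ be independent positive stable variables of indices $\beta_{sk}$, and set
$$g_s=\Big(\sum_ka_{sk}\zeta_{sk}\Big)^{-1},\qquad \mathsf K_k=\big(W_k^{-1}+\operatorname{diag}(b_{1k}\zeta_{1k},\dots,b_{mk}\zeta_{mk})\big)^{-1}.$$

(i) The empirical distribution of $\{K_j:j\in J_k\}$ converges to the law of $\mathsf K_k$. That of the $G_{ii}$, over the rows $i$ of $Z^{(s)}$, converges to the law of $g_s$. For distinct rows $i,i'$ of $Z^{(s)}$, $G_{ii'}\to0$ in probability.

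(ii) For all $s$ and $k$,
$$\rho_k\mathrm E\big[b_{sk}\zeta_{sk}(\mathsf K_k)_{ss}\big]=\Gamma(1+\beta_{sk})(a_{sk}b_{sk})^{\beta_{sk}}=\gamma_s\mathrm E\big[a_{sk}\zeta_{sk}g_s\big]. \tag{2.3}$$

The proof is in Section 5.1. The entry laws enter (2.3) only through their indices. In each application, (2.3) determines the limit of interest, so convergence holds along the whole sequence.

**Corollary 2.1 (Leverage scores).** Let $X$ be $p\times n$, with $p/n\to\gamma\in(0,1)$ and i.i.d. entries as in Assumptions 1 and 3, of index $\beta$. The empirical distribution of the diagonal of $X^\top(XX^\top)^{-1}X$ converges to the law of
$$U=\frac{b\zeta_\beta}{1+b\zeta_\beta},\qquad b=\varphi_\beta^{-1}(\gamma).$$
That of the diagonal of $(XX^\top/\sigma(n))^{-1}$ converges to the law of $R_\beta(\gamma)/\zeta_\beta$.

*Proof.* Take $m=r=1$ and $W_1=1$. The leverage scores are $1-K_j$, and (2.3) reads $\varphi_\beta(b)=\Gamma(1+\beta)(ab)^\beta=\gamma$. ∎

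## 3. Limiting spectral distributions

In this section $\zeta_1$ and $\zeta_2$ denote independent positive stable variables of indices $\beta_1$ and $\beta_2$.

### 3.1. Fisher matrices

Let $\mathbf S_1=XX^\top/\sigma_1(n_1)$, $\mathbf S_2=YY^\top/\sigma_2(n_2)$ and $\mathbf F=\mathbf S_1\mathbf S_2^{-1}$. Put
$$\psi(x)=\mathrm E\frac{x\zeta_1}{x\zeta_1+\zeta_2}.$$
This is an increasing bijection from $(0,\infty)$ to $(0,1)$.

**Theorem 3.1.** Under Assumptions 1–3 in Model F, the empirical spectral distribution of $\mathbf F$ converges to a deterministic probability measure $\mu$ on $[0,\infty)$. For each $t>0$, the number $u=\int\frac{t\lambda}{1+t\lambda}\mu(d\lambda)$ is the unique solution in $(0,\min\{1,1/c_1\})$ of
$$t=\psi^{-1}(u)\,\frac{R_{\beta_1}(c_1u)}{R_{\beta_2}(c_2(1-u))}. \tag{3.1}$$

*Proof.* Apply Theorem 2.1 with $m=1$, $r=2$ and
$$Z^{(1)}=\big(X/\sqrt{\sigma_1(n)},\ Y/\sqrt{\sigma_2(n)}\big),\qquad W_1=w:=t\rho_1^{-1/\beta_1}\rho_2^{1/\beta_2},\qquad W_2=1.$$
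Here $\gamma=c_1\rho_1=c_2\rho_2<1$. Since $\sigma_k(n_k)\sim\rho_k^{1/\beta_k}\sigma_k(n)$, along the subsequence we have
$$\frac1p\operatorname{tr}\big[t\mathbf F(I+t\mathbf F)^{-1}\big]=\frac1p\sum_{j\in J_1}\Big(1-\frac{K_j}w\Big)+o(1)\to u:=\frac{\varphi_{\beta_1}(wb_1)}{c_1}.$$
Equations (2.3) become
$$\gamma u=\Gamma(1+\beta_1)(a_1b_1)^{\beta_1}=\gamma\psi(a_1/a_2),\qquad \rho_2\varphi_{\beta_2}(b_2)=\Gamma(1+\beta_2)(a_2b_2)^{\beta_2}=\gamma(1-u).$$
Eliminating $b_1$ and $b_2$ gives
$$w/a_1=\rho_1^{-1/\beta_1}R_{\beta_1}(c_1u),\qquad 1/a_2=\rho_2^{-1/\beta_2}R_{\beta_2}(c_2(1-u)).$$
Dividing these two equations yields (3.1).

The right side of (3.1) is continuous and increases strictly from $0$ to $\infty$ on the stated interval. So $u=u(t)$ does not depend on the subsequence, and $u(0+)=0$. The transforms $\int t\lambda/(1+t\lambda)$ determine a probability measure on $[0,\infty]$, and $u(0+)=0$ excludes mass at infinity. ∎

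**Remark 3.1.** For $\beta_1=\beta_2=1$, we have $R_1(y)=1/(1-y)$ and $\psi^{-1}(u)=u/(1-u)$, and $\mu$ is the classical limit. For $\beta_1=\beta_2=\beta$, (2.2) gives $\psi(x)=x^\beta/(1+x^\beta)$, so (3.1) reduces to
$$t=\Big(\frac{c_2}{c_1}\Big)^{1/\beta}\frac{\varphi_\beta^{-1}(c_1u)}{\varphi_\beta^{-1}(c_2(1-u))}.$$
In general, (2.2) gives $u\sim\Gamma(1+\beta_1/\beta_2)(R_{\beta_2}(c_2)t)^{\beta_1}$ as $t\to0$. When $\beta_1<1$, Karamata's Tauberian theorem therefore yields
$$\mu(x,\infty)\sim\kappa x^{-\beta_1},\qquad\kappa=\frac{\Gamma(1+\beta_1/\beta_2)\,R_{\beta_2}(c_2)^{\beta_1}}{\Gamma(1+\beta_1)\Gamma(1-\beta_1)}. \tag{3.2}$$

### 3.2. Canonical correlations

The squared sample canonical correlations $\lambda_1,\dots,\lambda_{p_1}$ are the eigenvalues of $(XX^\top)^{-1}XY^\top(YY^\top)^{-1}YX^\top$. For $0\le z<1$, put $\Delta_z(x_1,x_2)=(1+x_1)(1+x_2)-zx_1x_2$ and
$$\Psi(z)=\min_{b_1,b_2>0}\Big\{\mathrm E\log\Delta_z(b_1\zeta_1,b_2\zeta_2)-\gamma_1\log b_1-\gamma_2\log b_2\Big\}. \tag{3.3}$$

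**Theorem 3.2.** Under Assumptions 1–3 in Model C, the empirical distribution of $\lambda_1,\dots,\lambda_{p_1}$ converges to the probability measure $\nu$ on $[0,1]$ determined by
$$\gamma_1\int\log(1-z\lambda)\,\nu(d\lambda)=\Psi(z)-\Psi(0),\qquad0<z<1.$$

*Proof.* Take $m=2$ and $r=1$, with $Z^{(1)},Z^{(2)}$ the normalized $X,Y$, and with $W=\begin{pmatrix}1&w\\w&1\end{pmatrix}$, $w=\sqrt z$. Then
$$\det M=\det(Z^{(1)}Z^{(1)\top})\det(Z^{(2)}Z^{(2)\top})\prod_i(1-w^2\lambda_i).$$
Differentiating the logarithm in $w$ gives
$$\sum_i\frac{w\lambda_i}{1-z\lambda_i}=-\sum_j(Z_j^\top GZ_j)_{12}=-\sum_j\big(W^{-1}-W^{-1}K_jW^{-1}\big)_{12}.$$
Write $x_s=b_s\zeta_s$ and $D=\operatorname{diag}(x_1,x_2)$. The matrix $W^{-1}-W^{-1}\mathsf KW^{-1}$ equals $(W+D^{-1})^{-1}$, whose off-diagonal entry is $-wx_1x_2/\Delta_z$. Along the subsequence of Theorem 2.1, we obtain
$$\frac1n\sum_i\frac{\lambda_i}{1-z\lambda_i}\to\mathrm E\frac{x_1x_2}{\Delta_z(x_1,x_2)}. \tag{3.4}$$

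Since $\det(I+WD)=\Delta_z$, we have $\mathsf K_{ss}=\partial_{x_s}\log\Delta_z$. Thus (2.3) says that $(b_1,b_2)$ is a critical point of the objective in (3.3). Now $\Delta_z=1+x_1+x_2+(1-z)x_1x_2$ has positive coefficients, so the objective is strictly convex in $(\log b_1,\log b_2)$. The critical point is therefore its unique minimizer.

Hence (3.4) holds along the whole sequence, for every $z\in(0,1)$. This proves convergence to a deterministic $\nu$.

Finally, the objective is concave in $z$. So $\Psi$ is concave, and the negative of the right side of (3.4) is a supergradient of $\Psi$ at $z$. Also $|\Psi(z)-\Psi(0)|\le|\log(1-z)|$. Integrating (3.4) from $0$ to $z$ completes the proof. ∎

**Remark 3.2.** If $\beta_1,\beta_2<1$, then $\nu$ charges every neighborhood of $1$, although the samples are independent. Let $P,Q$ be the projections onto the two row spaces, and let $0<\delta<1/4$. Theorem 2.1 with $W=I$ shows that a positive fraction of the indices $j$ have $P_{jj},Q_{jj}>1-\delta$. On the span of these coordinates, at least half the eigenvalues of the compression of $2I-P-Q$ are at most $4\delta$. The eigenvalues of $P+Q$ above $1$ are the numbers $1+\sqrt{\lambda_i}$. Hence $\nu[(1-4\delta)^2,1]>0$.

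### 3.3. The domain of Wachter's law

Wachter's law is the limit in Model C for Gaussian entries [19]. Its density is
$$\frac{\sqrt{(\lambda_+-x)(x-\lambda_-)}}{2\pi\gamma_1x(1-x)},\qquad\lambda_\pm=\Big(\sqrt{\gamma_1(1-\gamma_2)}\pm\sqrt{\gamma_2(1-\gamma_1)}\Big)^2,$$
on $[\lambda_-,\lambda_+]$. It has atoms $(1-\gamma_2/\gamma_1)_+$ at $0$ and $(\gamma_1+\gamma_2-1)_+/\gamma_1$ at $1$.

For i.i.d. copies $x_1,\dots,x_n$ of $\xi$, define
$$\ell_n(\xi)=\mathrm E\frac{\max_j|x_j|}{(\sum_jx_j^2)^{1/2}},\qquad 0/0:=0.$$
By O'Brien's theorem [14] applied to $\xi^2$, $\ell_n(\xi)\to0$ if and only if $\xi\in$ DAN.

**Theorem 3.3.** Suppose only Assumptions 1 and 2.

(a) In Model C, the empirical distribution of the $\lambda_i$ converges to Wachter's law if and only if
$$\min\{\ell_n(\xi_1),\ell_n(\xi_2)\}\to0.$$
If $\xi_1$ and $\xi_2$ have the same law, this is equivalent to $\xi_1\in$ DAN.

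(b) In Model F with $\xi_1$ and $\xi_2$ of the same law, the empirical spectral distribution of $(XX^\top/n_1)(YY^\top/n_2)^{-1}$ converges to its Gaussian-case limit if and only if $\xi_1\in$ DAN.

In particular, one sample in DAN suffices in (a), whatever the tails of the other. The proof is in Section 5.2.

## 4. Applications

### 4.1. Pillai's trace test

In Model C, Pillai's statistic is $T=\sum_i\lambda_i=\operatorname{tr}PQ$. For a projection $P$, write
$$v(P)=\frac1n\sum_j\Big(P_{jj}-\frac{\operatorname{tr}P}n\Big)^2.$$
Let $v_k$ be the variance of the variable $U$ in Corollary 2.1, with parameters $(\beta_k,\gamma_k)$.

**Theorem 4.1.** Under Assumptions 1–3 in Model C with $\beta_1,\beta_2<1$,
$$\frac{T-p_1p_2/n}{\sqrt n}\Rightarrow N(0,v_1v_2),\qquad\frac{T-p_1p_2/n}{\sqrt{n\,v(P)v(Q)}}\Rightarrow N(0,1).$$
Consequently, the test that rejects when $T$ exceeds its Gaussian-theory critical value has asymptotic size $1/2$, at every nominal level in $(0,1)$.

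The second limit gives a valid test that requires no estimate of the tail indices.

### 4.2. Roy's largest root

Let $l_1\ge l_2\ge\cdots$ be the eigenvalues of $\mathbf F$. Let $e_1<e_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$.

**Theorem 4.2.** Suppose Assumptions 1–3 hold in Model F with $\beta_1<1$, and that $\mathrm E\xi_1=0$ if $\beta_1>1/2$. For each fixed $k$, with $\kappa$ as in (3.2),
$$\frac{\sigma_1(n_1)}{\sigma_1(pn_1)}(l_1,\dots,l_k)\Rightarrow\big((\kappa/e_1)^{1/\beta_1},\dots,(\kappa/e_k)^{1/\beta_1}\big).$$
In particular, the normalized largest root has limiting distribution function $\exp(-\kappa x^{-\beta_1})$.

This is a two-sample counterpart of the Poisson limits in [2, 18]. The random denominator enters only through $\kappa$.

## 5. Technical proofs

Constants $c,C>0$ do not depend on $n$ and may change from line to line.

### 5.1. Proof of Theorem 2.1

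**Lemma 5.1.** Let $x$ have at most $Cn$ independent coordinates, divided into a fixed number of groups. Suppose the coordinates in group $l$ are copies of $\xi_l/\sqrt{\sigma_l(n)}$, as in Assumptions 1 and 3. Let $x^l$ be $x$ with the other groups set to zero. Let $A\succeq0$ be independent of $x$, with $\|A\|\le C$ and
$$\frac1n\sum_{j\in\text{group }l}A_{jj}^{\beta_l}\to a_l^{\beta_l}\quad\text{in probability}$$
for constants $a_l$. Then the matrix $(x^{l\top}Ax^{l'})_{l,l'}$ converges in law to $\operatorname{diag}(a_l\zeta_l)$, with independent $\zeta_l$ of indices $\beta_l$.

*Proof.* By monotonicity, (2.1) is uniform for bounded $\theta$. Hence
$$\mathrm E\Big[\exp\Big(-\sum_l\theta_l\sum_{j\in\text{group }l}A_{jj}x_j^2\Big)\,\Big|\,A\Big]\to\exp\Big(-\sum_l(\theta_la_l)^{\beta_l}\Big).$$
It remains to show that $x^\top Bx\to0$ in probability, uniformly over symmetric $B$ with zero diagonal and $\|B\|\le C$.

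Fix $L\ge1$, and put $\hat x_j=x_j1\{|x_j|\le L\}$ and $\mathbf m=\mathrm E\hat x$. By (2.1),
$$\limsup_n\mathrm P(x\ne\hat x)\le C\max_lL^{-2\beta_l},\qquad\mathrm E\hat x_j^2\le C_L/n.$$
We claim that $|\mathbf m|\to0$. For a centered law with finite variance, $|\mathbf m_j|\le\mathrm Ex_j^2/L=O(1/n)$. For a law with infinite variance, $\sigma(n)/n\to\infty$, and for every $R>0$,
$$|\mathbf m_j|\le R/\sqrt{\sigma(n)}+\big(\mathrm P(|\xi|>R)\,C_L/n\big)^{1/2}.$$
Letting $n\to\infty$ and then $R\to\infty$ proves the claim. Finally,
$$\mathrm E(\hat x^\top B\hat x-\mathbf m^\top B\mathbf m)^2\le2\|B\|_F^2(C_L/n)^2+4|B\mathbf m|^2C_L/n\to0.$$
Let $L\to\infty$. ∎

**Step 1: regularization.** Let $\mathbf Z=\operatorname{diag}(Z^{(1)},\dots,Z^{(m)})$. Let $\mathbf W$ be the $mn\times mn$ matrix that acts as $W_k$ on the $m$ copies of each column $j\in J_k$. Then $M=\mathbf{ZWZ}^\top$. For $0\le\varepsilon\le1$, define
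$$G^\varepsilon=(M+\varepsilon I)^{-1},\qquad K^\varepsilon=\mathbf W-\mathbf{WZ}^\top G^\varepsilon\mathbf{ZW},$$
and let $K_j^\varepsilon$ be the $m\times m$ diagonal blocks of $K^\varepsilon$. The singular value decomposition of $\mathbf{ZW}^{1/2}$ gives
$$0\preceq K^0\preceq K^\varepsilon\preceq\mathbf W,\qquad\operatorname{tr}(K^\varepsilon-K^0)\le C\varepsilon\operatorname{tr}G^\varepsilon. \tag{5.1}$$

Let $z_i$ be row $i$ of $\mathbf Z$. Write $[i]$ for deletion of row $i$, and $(j)$ for deletion of all copies of column $j$. The Schur complement and Woodbury formulas give
$$\frac1{G^\varepsilon_{ii}}=\varepsilon+z_i^\top K^{\varepsilon,[i]}z_i,\qquad K_j^\varepsilon=\big(W_k^{-1}+Z_j^\top G^{\varepsilon,(j)}Z_j\big)^{-1}. \tag{5.2}$$
We use the second identity only for $\varepsilon>0$.

Deleting a row changes $K^\varepsilon$ by a matrix of rank at most one and norm at most $C$, also when $\varepsilon=0$. Deleting a column changes $G^\varepsilon$ by a matrix of rank at most $m$ and norm at most $1/\varepsilon$. So, for fixed $\varepsilon>0$, the diagonal blocks change by $O(1)$ in total.

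Apply the Efron–Stein inequality, over rows for $K^\varepsilon$ and over columns for $G^\varepsilon$. It shows that group averages of Lipschitz functions of the $K_j^\varepsilon$, or of the $G^\varepsilon_{ii}$, have variance $O(1/n)$.

These variables range over compact sets. By a diagonal argument, pass to a subsequence along which their empirical distributions have deterministic limits for every $\varepsilon\in\{1,1/2,1/3,\dots\}$. Deleting a row or column does not change the limits. With $\beta=\beta_{sk}$, define
$$(a^\varepsilon_{sk})^\beta=\lim\frac1n\sum_{j\in J_k}(K_j^\varepsilon)_{ss}^\beta,\qquad(b_{sk}^\varepsilon)^\beta=\lim\frac1n\sum_{i\text{ row of }Z^{(s)}}(G_{ii}^\varepsilon)^\beta.$$

Within a group the variables are identically distributed. Lemma 5.1 and (5.2) therefore identify the limits as the laws of
$$g_s^\varepsilon=\Big(\varepsilon+\sum_ka_{sk}^\varepsilon\zeta_{sk}\Big)^{-1},\qquad\mathsf K^\varepsilon_k=\big(W_k^{-1}+\operatorname{diag}(b^\varepsilon_{sk}\zeta_{sk})_s\big)^{-1}.$$
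Consequently
$$(a_{sk}^\varepsilon)^\beta=\rho_k\mathrm E(\mathsf K_k^\varepsilon)_{ss}^\beta,\qquad(b_{sk}^\varepsilon)^\beta=\gamma_s\mathrm E(g_s^\varepsilon)^\beta. \tag{5.3}$$
By the Schur complement formula, $(\mathsf K^\varepsilon_k)_{ss}=1/(b^\varepsilon_{sk}\zeta_{sk}+V)$, where $0<V\le C$ is independent of $\zeta_{sk}$. Applying (2.2) to both equations in (5.3) gives (2.3), with superscripts $\varepsilon$.

**Step 2: bounds uniform in $\varepsilon$.** Sum this version of (2.3) over $k$:
$$\sum_k\rho_k\mathrm E\big[b^\varepsilon_{sk}\zeta_{sk}(\mathsf K_k^\varepsilon)_{ss}\big]\le\gamma_s<1.$$
Since $\sum_k\rho_k=1$, for each $s$ there is a $k$ whose expectation is at most $\gamma_s$. For this $k$, $\varphi_{\beta_{sk}}(b^\varepsilon_{sk}/C)\le\gamma_s$, so $b^\varepsilon_{sk}\le C$. By (5.3), $a_{sk}^\varepsilon\ge c$.

Thus $g_s^\varepsilon\le1/(c\zeta_{sk})$, and all moments of $g_s^\varepsilon$ are bounded uniformly in $\varepsilon$. Now (5.3) bounds every $b^\varepsilon$ from above, and then every $a^\varepsilon$ from below. Since $\mathsf K_k^\varepsilon\preceq W_k$, it also bounds every $a^\varepsilon$ from above, and then every $b^\varepsilon$ from below.

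Choose $\varepsilon\to0$ so that $a^\varepsilon\to a$ and $b^\varepsilon\to b$. Bounded convergence gives (2.3).

**Step 3: removing the regularization.** By (5.1),
$$\frac1n\sum_j\|K_j^\varepsilon-K_j^0\|\le\frac{C\varepsilon}n\operatorname{tr}G^\varepsilon\to C\varepsilon\sum_s\gamma_s\mathrm Eg_s^\varepsilon\le C\varepsilon.$$
This proves the assertion about the $K_j$. Lemma 5.1 and the first identity in (5.2), at $\varepsilon=0$, then give $G_{ii}^0\Rightarrow g_s$.

We have $G^0_{ii}\ge G_{ii}^\varepsilon$, and the two limit laws merge as $\varepsilon\to0$. Comparing expectations of the strictly increasing function $x/(1+x)$, and using tightness, shows that $G^0_{ii}-G^\varepsilon_{ii}\to0$ in probability as $n\to\infty$ and then $\varepsilon\to0$. By exchangeability, the empirical distribution of the $G^0_{ii}$ converges as claimed.

Finally, $G^0-G^\varepsilon\succeq0$, so
$$|G^0_{ii'}-G^\varepsilon_{ii'}|^2\le(G^0_{ii}-G^\varepsilon_{ii})(G^0_{i'i'}-G^\varepsilon_{i'i'}).$$
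Exchangeability gives $\mathrm E(G_{ii'}^\varepsilon)^2\le\varepsilon^{-2}/(p_s-1)$. Hence $G^0_{ii'}\to0$ in probability. ∎

### 5.2. Proof of Theorem 3.3

Write $A^\circ$ for $A$ with its diagonal set to zero. For a uniform permutation $\pi$, put $B^\pi=(B_{\pi(j)\pi(k)})$ and $u_\pi=(u_{\pi(j)})$. The next lemma is an elementary computation of the kind underlying freeness over the diagonal [1].

**Lemma 5.2.** Let $A,B$ be symmetric $n\times n$ matrices of norm at most $C$. Let $u$ be a unit vector, and put $\tau=(\sum_ju_j)^2/n$. Then
$$\mathrm E\big(\operatorname{tr}A^\circ(B^\circ)^\pi\big)^2=O(1),\qquad\mathrm E(u_\pi^\top A^\circ u_\pi)^2=O(n^{-1}+\tau^2).$$
If $\operatorname{tr}A=\operatorname{tr}B=0$, then
$$\mathrm E\operatorname{tr}(AB^\pi)^2=\frac1n\sum_jA_{jj}^2\sum_jB_{jj}^2+O(1).$$

*Proof.* Expand each expectation according to the coincidence pattern of its four indices. A pattern with $d$ distinct indices contributes a sum of products of two entries of the first matrix, times such a sum for the second, divided by $n(n-1)\cdots(n-d+1)$.

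For a traceless matrix of bounded norm, the unrestricted sums
$$\sum A_{jj}^2,\qquad\sum A_{jj}A_{jk},\qquad\sum A_{jk}^2,\qquad\sum A_{jk}A_{jl}$$
are $O(n)$. The sums containing a factor $\operatorname{tr}A$ vanish, and $(\sum A_{jk})^2=O(n^2)$. By inclusion–exclusion, each sum over distinct indices is $O(n)$ when $d\le3$, and $O(n^2)$ when $d=4$.

So the patterns with $d\ge2$ contribute $O(1)$. The pattern with $d=1$ gives the displayed main term, and vanishes for zero diagonals. This proves the first and third claims.

For the second claim, take $(uu^\top)^\circ$ as the second matrix. Its sums are $O(1)$, $O(1+n\tau)$ and $O(1+n^2\tau^2)$ for $d=2,3,4$, respectively, and $\tau\le1$. ∎

In case (a), let $P$ and $Q$ be the projections onto the row spaces of $X$ and $Y$. In case (b), let $P$ project onto the row space of $(X,Y)$, let $Q$ project onto the first $n_1$ coordinates, and put $p_1=p$, $p_2=n_1$.

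In case (b), the eigenvalues of $PQ$ on the range of $P$ are those of $XX^\top(XX^\top+YY^\top)^{-1}$. They determine the Fisher eigenvalues by a continuous monotone change of variable. It therefore suffices, in both cases, to study $PQ$.

**Sufficiency.** By passing to subsequences, and interchanging $P$ and $Q$ in (a) if necessary, assume $\ell_n(\xi_1)\to0$. Let $x$ be a row of length $n$, and put $u=x/|x|$.

The quantity $\tau$ of Lemma 5.2 tends to zero in probability. For finite variance this is the law of large numbers. For infinite variance, $|x|^2/n\to\infty$, and for every $R$,
$$\sqrt\tau\le R\sqrt n/|x|+\big(\#\{j:|x_j|>R\}/n\big)^{1/2}.$$

For $0\preceq K\preceq I$, the permutation statistic $\sum_jK_{jj}u_{\pi(j)}^2$ has mean $\operatorname{tr}K/n$ and variance at most $2\max_ju_j^2$. Together with Lemma 5.2, this gives
$$\sup_{0\preceq K\preceq I}\mathrm E\big|u^\top Ku-\operatorname{tr}K/n\big|\to0. \tag{5.4}$$
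The same holds for a Gaussian row.

We now replace rows one at a time; compare [21] for the use of such quadratic-form conditions. Fix $z\in(0,1)$, condition on $Q$, and put $D=I-zQ$. For a subspace $V$, let $\mathcal L(V)$ be the log-determinant of the compression of $D$ to $V$. For the range of $P$, this is $\sum_i\log(1-z\lambda_i)$.

Define $K_D$ by $x^\top K_Dx=\min_{y\in V}(x-y)^\top D(x-y)$, and define $K_I$ likewise. Then $(1-z)K_I\preceq K_D\preceq K_I$. For $x\notin V$,
$$\mathcal L(V+\mathbb Rx)-\mathcal L(V)=\log\frac{u^\top K_Du}{u^\top K_Iu}\in[\log(1-z),0]. \tag{5.5}$$
If $\dim V<p_1$, then $\operatorname{tr}K_I\ge cn$ and $\mathrm P(x\in V)\le e^{-cn}$. By (5.4), the expected increment is $\log(\operatorname{tr}K_D/\operatorname{tr}K_I)+o(1)$, uniformly in $V$ and $Q$. This value is the same for an original row and a Gaussian row.

Replacing all $p_1$ rows therefore changes $\mathrm E\mathcal L$ by $o(n)$. By (5.5) and the Efron–Stein inequality, the conditional variance of $\mathcal L$ is $O(n)$.

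A Gaussian row space is Haar distributed, so its angles with the range of $Q$ have the law of the fully Gaussian model. Hence $p_1^{-1}\sum_i\log(1-z\lambda_i)$ converges in probability to its Wachter value, for each $z$. This proves sufficiency.

**Necessity.** Put $\hat\gamma_k=p_k/n$, $\tilde P=P-\hat\gamma_1I$ and $\tilde Q=Q-\hat\gamma_2I$. Since $P$ and $Q$ are projections,
$$\operatorname{tr}(PQ)^2=\operatorname{tr}(\tilde P\tilde Q)^2+C_n\operatorname{tr}\tilde P\tilde Q+n\big(\hat\gamma_1^2\hat\gamma_2+\hat\gamma_1\hat\gamma_2^2-\hat\gamma_1^2\hat\gamma_2^2\big),$$
with $C_n$ deterministic and bounded. The law of $P$ is invariant under coordinate permutations, and $P$ is independent of $Q$. Lemma 5.2 gives $\mathrm E\operatorname{tr}\tilde P\tilde Q=O(1)$, and then
$$\frac1n\mathrm E\operatorname{tr}(PQ)^2=\gamma_1^2\gamma_2+\gamma_1\gamma_2^2-\gamma_1^2\gamma_2^2+\mathrm Ev(P)\,\mathrm Ev(Q)+o(1),$$
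where $\gamma_k=\lim\hat\gamma_k$.

For Gaussian entries, $P_{jj}$ is beta distributed and $\mathrm Ev(P)=O(1/n)$. Thus Wachter's law forces $\mathrm Ev(P)\,\mathrm Ev(Q)\to0$. In case (b), $v(Q)\to\rho_1\rho_2>0$. It is therefore enough to prove
$$\ell_n(\xi_1)\le C\big(\bar v^{1/4}+n^{-1/2}\big),\qquad\bar v=\mathrm Ev(P), \tag{5.6}$$
since the same bound applies to $\xi_2$ and $Q$ in case (a). As in [13], the argument follows the largest entry of each row. Here symmetry is not needed.

Let $j_i$ be the position of the largest absolute entry in row $i$, with ties broken at random. The $j_i$ are independent and uniform. So $N_j=\#\{i:j_i=j\}$ satisfies $\mathrm E\sum_jN_j^2\le2n$. With $J=j_1$, the Cauchy–Schwarz inequality gives
$$\mathrm E|P_{JJ}-\hat\gamma_1|=\frac1{p_1}\mathrm E\sum_jN_j|P_{jj}-\hat\gamma_1|\le C\sqrt{\bar v}.$$

Let $P'$ project onto the span of rows $2,\dots,p_1$. Put $K=I-P'$, and let $u$ be the normalized first row. Then
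$$P_{jj}-P'_{jj}\ge(Ku)_j^2,\qquad\sum_j(P_{jj}-P'_{jj})\le1.$$
Since $J$ is independent of $P'$, we have $\mathrm E|P'_{JJ}-\hat\gamma_1|\le\sqrt{\bar v}+1/n$. It follows that $\mathrm E(Ku)_J^2\le C(\sqrt{\bar v}+1/n)$.

Given $K$, $J$ and $u_J$, the other coordinates of $u$ are exchangeable. Their second and mixed moments are at most $1/(n-1)$ in absolute value. Therefore
$$\mathrm E\Big(\sum_{l\ne J}K_{Jl}u_l\Big)^2\le\frac{2+\mathrm E(K^\circ\mathbf 1)_J^2}{n-1}\le\frac3{n-1}.$$
Now $K_{JJ}u_J=(Ku)_J-\sum_{l\ne J}K_{Jl}u_l$ and $\mathrm E|u_J|=\ell_n(\xi_1)$. The preceding bounds give
$$(1-\hat\gamma_1)\,\ell_n(\xi_1)\le\mathrm E|(Ku)_J|+\mathrm E|P'_{JJ}-\hat\gamma_1|+Cn^{-1/2},$$
which proves (5.6). ∎

### 5.3. Proof of Theorem 4.1

The statistic $T$ has the law of $\operatorname{tr}PQ^\pi$, with $\pi$ uniform and independent of $(P,Q)$. By Lemma 5.2,
$$\operatorname{tr}PQ^\pi=\sum_jP_{jj}Q_{\pi(j)\pi(j)}+O_{\mathrm P}(1).$$
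Given $P$ and $Q$, the sum has mean $p_1p_2/n$ and variance $n^2v(P)v(Q)/(n-1)$. By Corollary 2.1, $v(P)v(Q)\to v_1v_2>0$ in probability.

Hoeffding's theorem [12] gives asymptotic normality for such sums when the scores are bounded and the variance is of order $n$. This proves both limits.

For Gaussian entries, $v(P)$ and $v(Q)$ are $O_{\mathrm P}(1/n)$. The same decomposition then shows that the critical value is $p_1p_2/n+O(1)$. The rejection probability under the theorem's assumptions therefore tends to $1/2$. ∎

### 5.4. Proof of Theorem 4.2

Put $G=\mathbf S_2^{-1}$. We first prove a negative-moment bound for the distance of a row to the span of the others. Related heavy-tailed estimates appear in [7], and the Fourier argument is in the style of Esseen's inequality [16].

**Lemma 5.3.** $\operatorname{tr}G=O_{\mathrm P}(n)$.

*Proof.* Write $N=n_2$, $\xi=\xi_2$, $\beta=\beta_2$ and $\sigma=\sigma_2(N)$. We have $1/G_{ii}=|\Pi y|^2$, where $y$ is row $i$ of $Y/\sqrt\sigma$, and $\Pi$ is an independent projection of rank at least $cN$.

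Let $\chi$ be the characteristic function of $\xi$, and let $\eta$ be an independent standard Gaussian vector. Then
$$\mathrm P(|\Pi y|^2\le t)\le e\,\mathrm Ee^{-|\Pi y|^2/t}\le e\,\mathrm E\prod_j\Big|\chi\Big(\sqrt{2/(t\sigma)}\,(\Pi\eta)_j\Big)\Big|.$$
At least $cN$ diagonal entries of $\Pi$ exceed $c$. Choose a Lipschitz function $f$ with $1_{[1,2]}\le f\le1_{[1/2,3]}$. The sum $\sum_jf((\Pi\eta)_j)$ has mean at least $cN$ and Lipschitz constant $O(\sqrt N)$ in $\eta$. By Gaussian concentration, at least $cN$ coordinates of $\Pi\eta$ lie in $[1/2,3]$, except with probability $e^{-cN}$.

Let $\xi'$ be an independent copy of $\xi$, and put $\Lambda(s)=1-\mathrm Ee^{-s\xi^2}$. For small $\theta>0$,
$$1-|\chi(\theta)|^2\ge\frac{\theta^2}3\mathrm E\big[(\xi-\xi')^2;|\xi-\xi'|\le1/\theta\big]\ge c\theta^2\mathrm E\big[\xi^2;|\xi|\le1/(2\theta)\big]\ge c\Lambda(\theta^2).$$
For finite variance, the middle inequality follows from nondegeneracy. Otherwise, restrict $\xi'$ to a fixed bounded interval. The last inequality is Karamata's theorem.

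Since $\sigma\ge cN$, the relevant arguments of $\chi$ tend to zero uniformly for $N^{-2/3}\le t\le1$. Potter's bound for $\Lambda$, with $\Lambda(1/\sigma)\sim1/N$, gives
$$\mathrm P(G_{ii}\ge1/t)\le Ce^{-ct^{-\beta/2}}+Ce^{-cN},\qquad N^{-2/3}\le t\le1.$$
Hence $\max_iG_{ii}\le N^{2/3}$ with probability tending to one, and $\mathrm E\min\{G_{ii},N^{2/3}\}\le C$. ∎

Now put $\beta=\beta_1$, $N=pn_1$ and $\sigma=\sigma_1(N)$. The normalized roots are the squared singular values of $G^{1/2}X/\sqrt\sigma$. Split $X=X^>+X^\le$ according to whether the squared entry exceeds $\delta\sigma$.

Let $\xi^\le$ be an entry of $X^\le$. Karamata's theorem gives, for fixed $\delta$ and large $n$,
$$\mathrm E(\xi^\le)^2\le C\delta^{1-\beta}\sigma/N,\qquad|\mathrm E\xi^\le|\le N^{-1+o(1)}\sqrt\sigma.$$
For $\beta\le1/2$, the second bound comes from the truncated absolute moment. For $\beta>1/2$, it comes from $\mathrm E\xi_1=0$ and the tail moment. Using $\mathbf 1^\top G\mathbf 1\le p\operatorname{tr}G$, we obtain
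$$\frac1\sigma\mathrm E\big[\|G^{1/2}X^\le\|_F^2\mid G\big]\le\big(C\delta^{1-\beta}+o(1)\big)\frac{\operatorname{tr}G}p.$$
By Lemma 5.3, $G^{1/2}X^\le/\sqrt\sigma$ is negligible in norm as $n\to\infty$ and then $\delta\to0$.

The squared nonzero entries of $X^>/\sqrt\sigma$ converge to the points $\theta_i>\delta$ of a Poisson process with tail intensity $x^{-\beta}/\Gamma(1-\beta)$. With probability tending to one, they occupy distinct rows and columns. Their rows form a uniform sample, independent of $G$ and of their values.

By Theorem 2.1(i) and Corollary 2.1, the corresponding principal submatrix of $G$ converges in law to a diagonal matrix. Its entries $g_i$ are independent copies of $R_{\beta_2}(c_2)/\zeta_2$. Thus the nonzero squared singular values of $G^{1/2}X^>/\sqrt\sigma$ converge to $\{\theta_ig_i:\theta_i>\delta\}$.

The full collection $\{\theta_ig_i\}$ is a Poisson process with tail intensity
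$$\frac{\mathrm Eg_1^\beta}{\Gamma(1-\beta)}\,x^{-\beta}=\kappa x^{-\beta}.$$
Letting $\delta\to0$ and applying Weyl's inequality for singular values completes the proof. ∎
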